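\documentclass[11pt, letterpaper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divi}{div}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\iu}{\mathrm{i}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{overview}[thm]{Overview}
\numberwithin{equation}{section}

\begin{document}
\title[Genus $4$ curves from theta constants by linear algebra]{Genus $4$ curves from their theta constants by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
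Hanselman, Pieper and Schiavone showed that a quadric and a Cayley cubic cutting out a generic genus $4$ curve can be written down from its theta constants. We give a short proof with new formulas. It rests on the addition formula and Riemann's singularity theorem, and it needs neither square roots nor a computer calculation.
\end{abstract}
\maketitle

\section{Introduction}

This article gives a short proof of the theorem of Hanselman, Pieper and Schiavone \cite{HPS} that expresses the canonical model of a generic genus $4$ curve through its theta constants. We prove it in the following form (Theorem \ref{thm:main} below).

\begin{thm*}
Let $k$ be an algebraically closed field whose characteristic is $0$ or sufficiently large, and let $C$ be a genus $4$ curve over $k$ none of whose even theta constants vanishes. Explicit formulas in the theta constants, involving only elementary arithmetic and the solution of linear systems, produce a quadric $Q$ and a cubic $\Gamma$ whose intersection is the canonical model of $C$. If $C$ is generic, then $\Gamma$ is a Cayley cubic.
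\end{thm*}

A generic curve satisfies the hypothesis, so this contains the main theorem of \cite{HPS}. The formulas are listed in Section \ref{subsec:formulas}.

\subsection{Theta constants}\label{subsec:theta}
Let $\tau$ be a period matrix of a complex curve of genus $4$. We write characteristics as integer vectors $m=(m',m'')\in\ZZ^4\times\ZZ^4$ and put
\[
\vartheta_m(z)=\sum_{\nu\in\ZZ^4+m'/2}\exp\bigl(\pi\iu\,\nu^t\tau\nu+2\pi\iu\,\nu^t(z+m''/2)\bigr),\qquad \vartheta=\vartheta_0 .
\]
The characteristic $m$ and the function $\vartheta_m$ are even or odd according to the parity of $m'\cdot m''$, and
\begin{equation}\label{eq:sign}
\vartheta_{m+2n}=(-1)^{m'\cdot n''}\vartheta_m .
\end{equation}
The \emph{theta constants} are the numbers $\theta_m=\vartheta_m(0)$. We write $H_m$ for the linear term of $\vartheta_m$ at the origin. Thus $\theta_m=0$ for odd $m$ and $H_m=0$ for even $m$. Set $\langle m,n\rangle=m'\cdot n''+m''\cdot n'$. In all sums, $m$ runs over $\{0,1\}^8$ and $a,b,\sigma$ run over $\{0,1\}^4$.

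Over an algebraically closed field of characteristic $\neq2$, Mumford attaches a null point $(q_c)_{c\in(\ZZ/4)^4}$ to each symmetric theta structure of level $4$ on the Jacobian. The algebraic theta constants are $\theta_m=\sum_{c\equiv m'\,(2)}\iu^{\,c\cdot m''}q_c$. They are defined up to a common factor, which will not affect our formulas. We need two foundational facts \cite{Mum,TataIII}. Over $\CC$, these are the numbers above for a suitable $\tau$. In a family over $\ZZ[1/2]$, the theta structures form a finite \'etale cover of the base, on which the theta constants define a morphism to projective space.

\subsection{Motivation and method}
The proof in \cite{HPS} passes through a Prym variety and a plane quartic. It combines the Schottky--Jung relations, the Aronhold--Weber formulas, Milne's bijection, the Frobenius--Fay derivative formula and Catanese's study of cubic symmetroids. Two rank conditions are then checked by computer on a curve over $\mathbb{F}_{37}$. None of this is used here.

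We work instead with the five-dimensional space $\Gamma_{00}$ of second order theta functions that vanish to order four at the origin. The addition formula expresses their quartic terms through the theta constants. The gradients of five independent quartics of this kind satisfy a single linear relation, and the coefficients of that relation are a basis of the cubics containing $C$. Pairing the coefficients with the values of the five functions at a two-torsion point gives a Cayley cubic.

\subsection{Previous work}
We know of no proof of the theorem other than the one in \cite{HPS}, which builds on work of Lehavi \cite{Leh}. Our argument joins two other approaches to recovering a curve from its Jacobian.

The first is due to Dubrovin \cite{Dub} and was implemented by Agostini, \c{C}elik and Eken \cite{ACE}. It uses the same quartics as we do, but takes theta derivatives up to order four as input and finds the quadric by solving non-linear equations. The second is due to Kempf \cite{Kem} (see also \cite{KS,CKS}), who reads the curve off the Taylor series of $\vartheta$ at a singular point of the theta divisor. We reprove his result as Lemma \ref{lem:kempf}. The singular point enters our proofs but is never computed.

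The space $\Gamma_{00}$, its dimension, and the construction of its elements from singular points of the theta divisor come from van Geemen--van der Geer \cite{GG} and Beauville--Debarre \cite{BD}. Its duality with the cubics through $C$ appears in work of Izadi \cite{Iza}; see also \cite[\S6]{OPP}. Identities linking the $H_m$ to second order theta functions were exploited by Grushevsky and Salvati Manni \cite{GSM}. Proposition \ref{prop:grad} is an infinitesimal counterpart of Mumford's theorem that Riemann's quadrics cut out an abelian variety \cite{Mum}, and Lemma \ref{lem:three} is in the spirit of \cite{PSM}. The correspondence between two-torsion points and Cayley cubics is due to Wirtinger, Coble and Recillas; see \cite{Cat}. We prove what we use from these works. Our contribution is the linear passage from the theta constants to the quartics, and from the quartics to $Q$ and $\Gamma$.

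\subsection{Structure of the article}
Section \ref{sec:prelims} collects classical material, and Section \ref{sec:main} carries out the reconstruction over $\CC$. Section \ref{sec:formulas} lists the formulas and transfers them to other fields. Section \ref{sec:higher} notes what carries over to higher genus.

\section{Preliminaries}\label{sec:prelims}

In Sections \ref{sec:prelims} and \ref{sec:main}, $C$ is a complex curve of genus $4$ with $\theta_m\neq0$ for all even $m$. Let $K$ be its canonical class, $J=\CC^4/(\ZZ^4+\tau\ZZ^4)=\Pic^0(C)$ its Jacobian, and $\Theta\subset J$ the divisor of $\vartheta$. The vector $\omega$ of normalized differentials gives the canonical map to $\PP^3=\PP(\CC^4)$. We let $x_1,\dots,x_4$ be any linear coordinates on $\CC^4$, with partial derivatives $\partial_1,\dots,\partial_4$.

\subsection{The addition formula}
For $n\in\ZZ^8$ let $h_n=(\tau n'+n'')/2$. Shifting the summation index gives
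\begin{equation}\label{eq:shift}
\vartheta_m(z+h_n)=\epsilon_n(z)\,\iu^{-m''\cdot n'}\,\vartheta_{m+n}(z),
\end{equation}
where $\epsilon_n(z)=\exp\bigl(-\pi\iu\, n'\cdot(z+\tau n'/4+n''/2)\bigr)$. In particular $\vartheta_m(z+h_p)=\vartheta_{m+p}(z)$ for $p\in0\times\ZZ^4$.

The \emph{second order theta functions} are the linear combinations of the $16$ independent even functions $\Theta[\sigma](z)=\vartheta_{(\sigma,0)}(2z,2\tau)$. Put $\Pi_m(z,w)=\vartheta_m(z+w)\vartheta_m(z-w)$. Sorting the terms of this double series by the sum of the two indices modulo $2$ gives the addition formula and its Fourier inverse:
\begin{align}
\Pi_{(a,b)}(z,w)&=\sum_\sigma(-1)^{\sigma\cdot b}\,\Theta[\sigma](z)\,\Theta[\sigma+a](w),\label{eq:add}\\
16\,\Theta[\rho](z)\,\Theta[\rho+a](w)&=\sum_b(-1)^{\rho\cdot b}\,\Pi_{(a,b)}(z,w).\label{eq:inv}
\end{align}
Inserting \eqref{eq:add} twice and summing over $m''$ gives Riemann's formula
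\[
\sum_m(-1)^{\langle m,n\rangle}\Pi_m(z_1,z_2)\Pi_m(z_3,z_4)=16\,\Pi_n(z_1,z_3)\Pi_n(z_2,z_4).
\]
The function $\Pi_m$ is symmetric for even $m$ and antisymmetric for odd $m$. Exchanging $z_1$ and $z_2$ and subtracting, we get
\begin{multline}\label{eq:riemann}
\sum_{m\text{ odd}}(-1)^{\langle m,n\rangle}\Pi_m(z_1,z_2)\Pi_m(z_3,z_4)\\
=8\bigl(\Pi_n(z_1,z_3)\Pi_n(z_2,z_4)-\Pi_n(z_2,z_3)\Pi_n(z_1,z_4)\bigr).
\end{multline}

\begin{lem}\label{lem:three}
Let $\mathcal M$ be a line bundle on $J$ algebraically equivalent to $3\Theta$. A section of $\mathcal M$ that vanishes on $J[2]$ is zero.
\end{lem}
\begin{proof}
Choose $e\in\CC^4$ with $\vartheta_m(e)\neq0$ for all $m$. The $256$ functions $\vartheta_m(2z+e)$ are sections of one line bundle $\mathcal N$, which is algebraically equivalent to $4\Theta$ and so has $h^0(\mathcal N)=256$. By \eqref{eq:sign} and \eqref{eq:shift}, their values at the points $h_n$ are $\epsilon_{2n}(e)(-1)^{\langle m,n\rangle}\vartheta_m(e)$. This matrix is invertible, so no non-zero section of $\mathcal N$ vanishes on $J[2]$. Now multiply the given section by a non-zero section of $\mathcal N\otimes\mathcal M^{-1}$, which is a translate of $\OO(\Theta)$.
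\end{proof}

\subsection{A singular point of the theta divisor}
We use Riemann's theorem in the following form \cite[\S\S11.2--11.3]{BL}.

\begin{thm}\label{thm:riemann}
There is a divisor class $\kappa$ with $2\kappa=K$ such that for all $e\in J$:
\begin{enumerate}[(i)]
\item The multiplicity of $\Theta$ at $e$ is $h^0(\kappa+e)$.
\item For $P'\in C$, the pull-back of $\OO(\Theta)$ under $P\mapsto e+P-P'$ has class $\kappa-e+P'$.
\end{enumerate}
\end{thm}

By (i), our hypothesis says that no theta characteristic of $C$ moves in a pencil. Equivalently, $C$ is not hyperelliptic and the unique quadric containing its canonical model is smooth. In particular, the hypothesis holds for generic $C$. The ideal of $C$ is generated by this quadric and any cubic through $C$ that it does not divide. The two rulings cut out base point free pencils $|L|$ and $|K-L|$ of degree $3$.

Let $\xi\in\CC^4$ represent $L-\kappa$. By (i),
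\begin{equation}\label{eq:taylor}
\vartheta(\xi+z)=Q(z)+F(z)+\cdots
\end{equation}
with $Q\neq0$ quadratic and $F$ cubic.

\begin{lem}[Kempf]\label{lem:kempf}
The forms $Q$ and $F$ generate the ideal of $C\subset\PP^3$.
\end{lem}
\begin{proof}
A general point $P_1$ of $C$ lies in a reduced divisor $P_1+P_2+P_3\in|L|$. In a local parameter $s_i$ at $P_i$, write $\int_{P_i}\omega=\alpha_is_i+\beta_is_i^2+\cdots$. By Theorem \ref{thm:riemann}(i), the series \eqref{eq:taylor} vanishes identically at $z=\sum_i(\alpha_is_i+\beta_is_i^2+\cdots)$. Let $B$ be the symmetric bilinear form with $B(z,z)=Q(z)$. The terms of degree two and three give
\[
Q\Bigl(\sum\alpha_is_i\Bigr)=0,\qquad F\Bigl(\sum\alpha_is_i\Bigr)=-2\sum_{i,j}B(\alpha_i,\beta_j)\,s_is_j^2 .
\]
Since $\alpha_1$ represents $P_1\in\PP^3$, the form $Q$ vanishes on $C$. Differentiating $Q(\omega)=0$ gives $B(\alpha_1,\beta_1)=0$. Hence $F(\alpha_1)=0$, and $F$ vanishes on $C$ too.

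Suppose that $Q$ divides $F$. Then $B(\alpha_i,\beta_j)=0$ for all $i,j$. The $\alpha_i$ span a two-dimensional isotropic subspace $N$, so $\beta_1\in N^\perp=N$. The linear forms vanishing on $N$ then vanish on $2P_1+P_2+P_3$. Thus $h^0(K-L-P_1)\geqslant2$ and $C$ is hyperelliptic, a contradiction.
\end{proof}

\subsection{Cayley cubics}
A \emph{Cayley cubic} is a surface projectively equivalent to the zero locus of
\[
\Gamma_0=x_1x_2x_3+x_1x_2x_4+x_1x_3x_4+x_2x_3x_4 .
\]
Its singular points are the four coordinate points, and it follows that its projective automorphisms are the permutations of the coordinates. For $\eta\in J[2]\setminus\{0\}$, let $V_{C,\eta}$ be the space of quadratic forms whose restriction to $C$ lies in the image of $S^2\HH^0(K+\eta)\to\HH^0(2K)$, as in \cite{Leh,HPS}. Since $h^0(K+\eta)=3$, we have $\dim V_{C,\eta}\leqslant7$.

\begin{lem}\label{lem:cayley}
Let $C$ be generic and $\eta\in J[2]\setminus\{0\}$. Up to a scalar, exactly one non-zero cubic through $C$ has all its partial derivatives in $V_{C,\eta}$, and it is a Cayley cubic.
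\end{lem}
\begin{proof}
First let $C$ be the intersection of $\Gamma_0$ with a general quadric $Q_0$. Let $D_{ij}$ be the pair of points of $C$ on the line $x_i=x_j=0$. For $\{i,j,k,l\}=\{1,2,3,4\}$ we have $\divi(x_i)=D_{ij}+D_{ik}+D_{il}$. The complementary divisors $E_i=D_{jk}+D_{jl}+D_{kl}$ are therefore linearly equivalent, and $E_i+E_j=\divi(x_kx_l)$. So $E_i\in|K+\eta|$ for some $\eta\in J[2]$, and $\eta\ne0$ because $E_i$ lies in no plane. For this $\eta$, the space $V_{C,\eta}$ contains $Q_0$ and the six products $x_kx_l$, and hence is spanned by them.

Every cubic through $C$ has the form $c\Gamma_0+\lambda Q_0$ with $\lambda$ linear. Its partial derivatives lie in $V_{C,\eta}$ if and only if all $\lambda\,\partial_jQ_0$ do. As $Q_0$ is non-degenerate, this means that all $\lambda x_j$ do. But $\lambda x_j$ involves at most one of the four squares $x_i^2$, while $Q_0$ involves all of them. So $x_j$ does not occur in $\lambda$ for any $j$, and $\lambda=0$. This proves the assertion for the pair $(C,\eta)$.

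In particular $(C,\eta)$ determines the surface $\Gamma_0$, so it determines $Q_0$ up to a scalar and a permutation of the coordinates. These pairs therefore depend on nine moduli. The moduli space of all pairs $(C,\eta)$ is finite over $\mathcal M_4$, and it is irreducible because the monodromy group $\mathrm{Sp}_8(\mathbb F_2)$ is transitive on $J[2]\setminus\{0\}$. Since $\dim\mathcal M_4=9$, every pair with $C$ generic arises in this way.
\end{proof}

\section{Reconstructing the curve}\label{sec:main}

\subsection{Finding the tritangent planes}\label{subsec:grad}
We first determine the forms $H_m$, which define the tritangent planes of $C$. Introduce an unknown $Y_m$ for each of the $120$ odd $m\in\{0,1\}^8$. Put $Y_m=0$ for even $m$, and extend to $m\in\ZZ^8$ by the sign rule \eqref{eq:sign}. For $n\in\ZZ^8$ and $p\in0\times\ZZ^4$, consider the equation
\begin{equation}\label{eq:system}
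\sum_{m\text{ odd}}(-1)^{m''\cdot n'}\theta_{m+p}\theta_{m+n}\theta_{m+n+p}\,Y_m
=8\,\theta_0\theta_p\,(\theta_nY_{n+p}-\theta_{n+p}Y_n).
\end{equation}
Up to a sign on both sides, it depends only on $n$ and $p$ modulo $2$.

\begin{prop}\label{prop:grad}
The map $x\mapsto(H_m(x))_m$ is an isomorphism from $\CC^4$ onto the space of solutions of \eqref{eq:system}.
\end{prop}
\begin{proof}
We begin with two observations. First, the $\vartheta_p$ with $p\in0\times\ZZ^4$ have no common zero $e$, since \eqref{eq:inv} would then give $\Theta[0](z)\,\Theta[0](e-z)=0$ for all $z$. Second, if $D_x$ denotes the derivative in the direction $x$, then $x\mapsto D_x\vartheta|_\Theta$ is an isomorphism $\CC^4\to\HH^0(\OO_\Theta(\Theta))$. Indeed, it is injective because $\Theta$ is ample, and the sequence $0\to\OO_J\to\OO_J(\Theta)\to\OO_\Theta(\Theta)\to0$ identifies the target with $\HH^1(\OO_J)$.

For any vector $Y$, put $y_n=\epsilon_n(0)Y_n$ and
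\[
w_p(z)=\frac1{8\theta_0\theta_p}\sum_{m\text{ odd}}Y_m\,\theta_{m+p}\,\vartheta_m(z)\vartheta_{m+p}(z).
\]
This function has the same factors of automorphy as $\vartheta\vartheta_p$. Multiply \eqref{eq:system} by $\epsilon_n(0)\epsilon_{n+p}(0)/8\theta_0\theta_p$. By \eqref{eq:shift} and the equality $\epsilon_{n+p}=\iu^{-p''\cdot n'}\epsilon_n$, it becomes
\begin{equation}\label{eq:values}
w_p(h_n)=\vartheta(h_n)\,y_{n+p}-\vartheta(h_{n+p})\,y_n .
\end{equation}

Suppose that $Y_m=H_m(x)$. In \eqref{eq:riemann} take $n=0$ and $(z_1,\dots,z_4)=(e+sx,e,e+z,e)$ with $e=h_p/2$, and differentiate at $s=0$. The last product on the right is even in $s$, so we obtain
\[
w_p=\vartheta\,D_x\vartheta_p-\vartheta_p\,D_x\vartheta .
\]
Evaluating at $h_n$ with \eqref{eq:shift} gives \eqref{eq:values}, as the terms containing $D_x\epsilon_n$ cancel. Thus $Y$ is a solution. It determines the $w_p$, hence $D_x\vartheta|_\Theta$, hence $x$.

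Conversely, let $Y$ be a solution. For $p,q\in0\times\ZZ^4$, the function
\[
\vartheta_q(z)\,w_p(z)-\vartheta_p(z)\,w_q(z)+\vartheta(z)\,w_{q-p}(z+h_p)
\]
has the same factors of automorphy as $\vartheta\vartheta_p\vartheta_q$. By \eqref{eq:values}, its value at $h_n$ is a sum of six terms that cancel in pairs. So it is zero by Lemma \ref{lem:three}. The quotients $-w_p/\vartheta_p$ therefore agree on $\Theta$ and glue to a section of $\OO_\Theta(\Theta)$, which equals $D_x\vartheta|_\Theta$ for some $x$. For odd $n$ the point $h_n$ lies on $\Theta$, and \eqref{eq:values} gives $y_n=D_x\vartheta(h_n)=\epsilon_n(0)H_n(x)$. Hence $Y_n=H_n(x)$.
\end{proof}

\subsection{Finding the quartics}\label{subsec:quartics}
For $a,\rho\in\{0,1\}^4$ define a constant, a quadratic form and a quartic form by
\begin{equation}\label{eq:tuv}
\begin{gathered}
t_a=\sum_b(-1)^{\rho\cdot b}\,\theta_{(a,b)}^2,\qquad
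u_a=\sum_b(-1)^{\rho\cdot b}\,H_{(a,b)}^2,\\
v_a=\sum_{b:\,(a,b)\text{ even}}\frac{(-1)^{\rho\cdot b}}{\theta_{(a,b)}^2}\sum_{m\text{ odd}}(-1)^{\langle m,(a,b)\rangle}H_m^4 .
\end{gathered}
\end{equation}
We fix $\rho$ so that $t_0\neq0$. This is possible because the sum of $t_0$ over all $\rho$ is $16\theta_0^2$. Put $g=\Theta[\rho]$. By \eqref{eq:inv} we have $t_0=16g(0)^2$, so $g(0)\neq0$.

\begin{lem}\label{lem:jets}
Let $f=\sum_ac_a\Theta[\rho+a]$ have Taylor series $f_0+f_2+f_4+\cdots$ at the origin.
\begin{enumerate}[(i)]
\item We have $\sum_ac_at_a=16\,g(0)f_0$.
\item If $f_0=0$, then $\sum_ac_au_a=-8\,g(0)f_2$.
\item If $f_0=0$ and $f_2=0$, then $\sum_ac_av_a=-192\,g(0)f_4$.
\end{enumerate}
\end{lem}
\begin{proof}
The symmetric and antisymmetric parts of \eqref{eq:inv} give
\[
8\bigl(g(z)f(w)\pm g(w)f(z)\bigr)=\sum c_a(-1)^{\rho\cdot b}\,\Pi_{(a,b)}(z,w),
\]
where the sum is over even $(a,b)$ for the sign $+$ and over odd $(a,b)$ for the sign $-$. For (i), take the sign $+$ and $z=w=0$. For (ii), take the sign $-$ and $w=0$, and compare quadratic terms.

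For (iii), let $n$ be even and write $\vartheta_n=\theta_n\exp(r_2+r_4+\cdots)$ with $r_d$ homogeneous of degree $d$. At $(z,0,z,0)$, Equation \eqref{eq:riemann} reads
\[
\sum_{m\text{ odd}}(-1)^{\langle m,n\rangle}\vartheta_m(z)^4=8\bigl(\theta_n^3\,\vartheta_n(2z)-\vartheta_n(z)^4\bigr).
\]
Its quartic term is $\sum_{m\text{ odd}}(-1)^{\langle m,n\rangle}H_m^4=96\,\theta_n^4r_4$. Since $(1\pm\iu)^2=\pm2\iu$ and $(1\pm\iu)^4=-4$, the quartic term of $\Pi_n(z,\iu z)$ is $-8\,\theta_n^2r_4$. Taking the sign $+$ and $w=\iu z$, we find $16\,g(0)f_4=-\frac1{12}\sum_ac_av_a$.
\end{proof}

\subsection{Finding the cubics through the curve}
Let $\Gamma_{00}$ be the space of second order theta functions with $f_0=0$ and $f_2=0$. By \eqref{eq:add}, the function $z\mapsto\Pi_0(e,z)=\vartheta(e+z)\vartheta(e-z)$ is a second order theta function for every $e$, and so are its derivatives with respect to $e$. Put
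\[
\varphi_0(z)=\Pi_0(\xi,z),\qquad \varphi_j(z)=\frac12\,\frac{\partial\Pi_0}{\partial e_j}(\xi,z)\quad(j=1,\dots,4).
\]
By \eqref{eq:taylor}, these functions lie in $\Gamma_{00}$ and have quartic terms
\[
R_0=Q^2,\qquad R_j=Q\,\partial_jF-F\,\partial_jQ .
\]

\begin{lem}\label{lem:basis}
The functions $\varphi_0,\dots,\varphi_4$ form a basis of $\Gamma_{00}$.
\end{lem}
\begin{proof}
Modulo $Q$, the forms $R_1,\dots,R_4$ become the $-F\partial_jQ$. These are independent, because $Q$ is non-degenerate and does not divide $F$. So $R_0,\dots,R_4$ are independent, and it remains to show that $\dim\Gamma_{00}=5$.

Let $e$ represent $P_1+P_2+P_3-\kappa$ for general points $P_i$. By Theorem \ref{thm:riemann}(i), the linear term $\lambda$ of $\vartheta(e+z)$ is non-zero, and moving the $P_i$ shows that it vanishes at each $P_i\in\PP^3$. Thus $\lambda$ defines a general plane, and $\Pi_0(e,z)=-\lambda(z)^2+\cdots$. Such squares span the quadratic forms, and $\Pi_0(0,0)\neq0$. Hence the map $f\mapsto(f_0,f_2)$ has rank $11$, and its kernel has dimension $5$.
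\end{proof}

Now consider the following linear system for $16$ unknown cubic forms $G_a(x)$:
\begin{equation}\label{eq:kernel}
\sum_at_a\,G_a=0,\qquad\sum_a(\partial_i\partial_ju_a)\,G_a=0,\qquad\sum_a(\partial_iv_a)\,G_a=0,
\end{equation}
where $1\leqslant i,j\leqslant4$.

\begin{prop}\label{prop:kernel}
Up to a scalar, the system \eqref{eq:kernel} has exactly one non-zero solution. It is given by
\begin{equation}\label{eq:solution}
\sum_aG_a(x)\,\Theta[\rho+a](z)=F(x)\,\varphi_0(z)-Q(x)\sum_{j=1}^4x_j\,\varphi_j(z).
\end{equation}
In particular, the $G_a$ span the space of cubics containing $C$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:jets} and \ref{lem:basis}, the first two groups of equations say that $\sum_aG_a(x)\Theta[\rho+a]=\sum_{j=0}^4A_j(x)\varphi_j$ for some cubic forms $A_j$. By Lemma \ref{lem:jets}(iii), the third group then says that
\begin{equation}\label{eq:syzygy}
A_0\,dR_0+A_1\,dR_1+\dots+A_4\,dR_4=0 .
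\end{equation}
Euler's identity gives $\sum_{j=1}^4x_jR_j=QF$, and therefore
\begin{equation}\label{eq:euler}
\sum_{j=1}^4x_j\,dR_j=d(QF)-(Q\,dF-F\,dQ)=2F\,dQ .
\end{equation}
Hence $(A_0,\dots,A_4)=(F,-x_1Q,\dots,-x_4Q)$ solves \eqref{eq:syzygy}.

These five cubics have no common factor. So uniqueness follows once $dR_1,\dots,dR_4$ are linearly independent at one point. Take a point where $Q=0$ and $F\neq0$. There $dR_j=\partial_jF\,dQ-d(F\partial_jQ)$, so by \eqref{eq:euler} the span of $dR_1,\dots,dR_4$ contains every $d(F\partial_jQ)$. In the linear coordinates $y_j=\partial_jQ$, the map $y\mapsto F(y)\,y$ has Jacobian determinant $F^3\bigl(F+\sum_jy_j\,\partial F/\partial y_j\bigr)=4F^4\neq0$. Thus the $d(F\partial_jQ)$ are independent, as required.

Finally, since the $\varphi_j$ are independent, the $G_a$ have the same span as $F,x_1Q,\dots,x_4Q$. Lemma \ref{lem:kempf} gives the last assertion.
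\end{proof}

\subsection{Finding the Cayley cubic}
Let $\eta=h_p$ for $p=(0,(1,0,0,0))$, and use the same letter for its class in $J[2]$. For a non-zero solution of \eqref{eq:kernel}, put
\begin{equation}\label{eq:gamma}
\Gamma=\sum_a(-1)^{a_1}\,t_a\,G_a .
\end{equation}

\begin{prop}\label{prop:gamma}
The forms $Q$ and $\Gamma$ generate the ideal of $C$. If $C$ is generic, then $\Gamma$ is a Cayley cubic.
\end{prop}
\begin{proof}
We have $t_a=16g(0)\,\Theta[\rho+a](0)$ and $\Theta[\sigma](\eta)=(-1)^{\sigma_1}\Theta[\sigma](0)$. So, up to a non-zero scalar, $\Gamma$ is the value of \eqref{eq:solution} at $z=\eta$. Write $\vartheta(\xi+\eta+z)=\gamma+\ell(z)+\cdots$ with $\gamma$ constant and $\ell$ linear. Since $2\eta\in\ZZ^4$, we have $\varphi_0(\eta)=\gamma^2$ and $\varphi_j(\eta)=\gamma\,\partial_j\ell$. The value in question is thus
\[
\gamma\,(\gamma F-\ell Q).
\]

For the first assertion we must show that $\gamma\neq0$. Otherwise there is a divisor $D\in|L+\eta|$, and by Riemann--Roch also a divisor $D'\in|K-L+\eta|$. The lines $D+|K-L|$ and $D'+|L|$ in the plane $|K+\eta|$ meet, so $D+E'=D'+E$ for some $E\in|L|$ and $E'\in|K-L|$. The divisors $E$ and $E'$ are cut out by lines of opposite rulings, so their common part has degree at most one. Hence the common part of $D$ and $E$ has degree at least two, and $\eta$ is the class of $P-P'$ for two distinct points. Then $2P\sim2P'$ and $C$ is hyperelliptic, a contradiction.

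For the second assertion it suffices, by Lemma \ref{lem:cayley}, to show that $\partial_j(\gamma F-\ell Q)\in V_{C,\eta}$ for each $j$. Let $\mathcal M$ be the line bundle with the factors of automorphy of the even function $\vartheta(z)\vartheta(z+\eta)$. For every $e$, the function $\vartheta(e+z)\vartheta(e+\eta-z)$ is a section of $\mathcal M$. Differentiate it with respect to $e_j$ at $e=\xi$ and take the even part in $z$. The result is a section $\psi$ of $\mathcal M$ whose Taylor series begins in degree two, with
\[
\psi_2=\gamma\,\partial_jF-\ell\,\partial_jQ+Q\,\partial_j\ell\equiv\partial_j(\gamma F-\ell Q)\pmod Q .
\]
Let $\delta\colon C\times C\to J$ be the difference map and $\Delta$ the diagonal. Theorem \ref{thm:riemann}(ii) for $e=0$ and $e=\eta$, the symmetry of $\mathcal M$ and the see-saw principle give
\[
\delta^*\mathcal M(-2\Delta)\cong\OO_C(K+\eta)\boxtimes\OO_C(K+\eta).
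\]
Since $\delta^*\psi$ vanishes to order two along $\Delta$, it defines an element of $\HH^0(K+\eta)\otimes\HH^0(K+\eta)$. Its restriction to $\Delta$ is its image in $\HH^0(2K)$ under multiplication. Up to a non-zero constant, this restriction is also $\psi_2(\omega)$, because the derivative of $\delta$ normal to $\Delta$ is $\omega$. Hence $\psi_2\in V_{C,\eta}$.
\end{proof}

\section{Explicit formulas}\label{sec:formulas}

\subsection{The formulas}\label{subsec:formulas}
Here is the construction in full.

\begin{overview}\label{alg}
The input consists of the $136$ even theta constants of $C$, all non-zero. They are extended to all $m\in\ZZ^8$ by \eqref{eq:sign}, with $\theta_m=0$ for odd $m$.
\begin{enumerate}
\item Find a basis $Y^{(1)},\dots,Y^{(4)}$ of the solutions of \eqref{eq:system}, where $n\in\{0,1\}^8$ and $p\in0\times\{0,1\}^4$. Put $H_m=\sum_jY^{(j)}_mx_j$.
\item Choose $\rho$ with $t_0\ne0$, and form $t_a,u_a,v_a$ by \eqref{eq:tuv}.
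\item Find cubic forms $G_a$, not all zero, that solve \eqref{eq:kernel}.
\item Find a non-zero linear combination of the $G_a$ that is divisible by $x_1$, and write it as $x_1Q$.
\item Put $\Gamma=\sum_a(-1)^{a_1}t_aG_a$.
\end{enumerate}
\end{overview}

Steps (1), (3) and (4) solve linear systems over $k$, and steps (2) and (5) are elementary arithmetic.

\begin{thm}\label{thm:main}
Let $k$ be an algebraically closed field whose characteristic is $0$ or sufficiently large, and let $C$ be a genus $4$ curve over $k$.
\begin{enumerate}[(i)]
\item If no even theta constant of $C$ vanishes, then all steps of Overview \ref{alg} can be carried out, and $Q=\Gamma=0$ is a canonical model of $C$.
\item If $C$ is generic, then no even theta constant vanishes and $\Gamma$ is a Cayley cubic.
\end{enumerate}
\end{thm}
\begin{proof}
Let $k=\CC$. By Proposition \ref{prop:grad}, step (1) returns the linear terms of the $\vartheta_m$ in some linear coordinates on $\CC^4$. By Proposition \ref{prop:kernel}, step (3) returns a spanning set of the cubics through $C$. As $C$ is irreducible and lies in no plane, step (4) returns the quadric through $C$. Proposition \ref{prop:gamma} now gives (i) and (ii).

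For other fields, use Section \ref{subsec:theta} to choose a scheme $S$ of finite type over $\ZZ[1/2]$, \'etale over the stack $\mathcal M_4$, with a family in which every genus $4$ curve occurs with each of its theta structures. The conclusions of (i) and (ii) concern the ranks of certain matrices and, for all choices made in Overview \ref{alg}, the existence of certain projective transformations. By Chevalley's theorem, the locus $Z_1\subset S$ where (i) fails and the locus $Z_2\subset S$ where the conclusion of (ii) fails are constructible. The complex fiber of $Z_1$ is empty, and that of $Z_2$ has dimension at most $8$. The same therefore holds for the fibers over $\mathbb Q$ and over all but finitely many primes. Since $\mathcal M_4$ has dimension $9$ in every characteristic, the theorem follows.
\end{proof}

\subsection{Discussion}

\begin{rem}
The whole computation takes place in the field generated by the theta constants, so there are no signs of square roots to choose. As in \cite{HPS}, we give no explicit bound on the excluded characteristics.
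\end{rem}

\begin{rem}
Our linear systems are larger than those of \cite{HPS}. Step (1) has $120$ unknowns, and step (3) has $100$ once the equations with constant coefficients are solved. We have not implemented the formulas and make no claim about their speed.
\end{rem}

\section{Higher genus}\label{sec:higher}

Sections \ref{subsec:grad} and \ref{subsec:quartics} do not use the curve. After adjusting the powers of $2$, they apply to any complex principally polarized abelian variety with no vanishing even theta constant, and they express the quartic terms of $\Gamma_{00}$ through the theta constants. For a Jacobian these are Dubrovin's quartics, which cut out the canonical curve as a set \cite[Lemma 2.1]{ACE}. The passage to equations of lower degree in Proposition \ref{prop:kernel} is special to genus $4$.

\begin{thebibliography}{Mum91}

\bibitem[A\c{C}E]{ACE} D.~Agostini, T.~\"O.~\c{C}elik and D.~Eken, \emph{Numerical reconstruction of curves from their Jacobians}, arXiv:2103.03138.

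\bibitem[BD]{BD} A.~Beauville and O.~Debarre, \emph{Sur les fonctions th\^eta du second ordre}, Arithmetic of complex manifolds, Lecture Notes in Math. 1399, Springer, 1989, 27--39.

\bibitem[BL]{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[Cat]{Cat} F.~Catanese, \emph{On the rationality of certain moduli spaces related to curves of genus $4$}, Algebraic geometry (Ann Arbor, 1981), Lecture Notes in Math. 1008, Springer, 1983, 30--50.

\bibitem[CKS]{CKS} L.~Chua, M.~Kummer and B.~Sturmfels, \emph{Schottky algorithms: classical meets tropical}, arXiv:1707.08520.

\bibitem[Dub]{Dub} B.~A.~Dubrovin, \emph{Theta functions and non-linear equations}, Russian Math. Surveys 36 (1981), no.~2, 11--92.

\bibitem[GG]{GG} B.~van Geemen and G.~van der Geer, \emph{Kummer varieties and the moduli spaces of abelian varieties}, Amer. J. Math. 108 (1986), 615--642.

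\bibitem[GSM]{GSM} S.~Grushevsky and R.~Salvati Manni, \emph{Gradients of odd theta functions}, J. Reine Angew. Math. 573 (2004), 45--59.

\bibitem[HPS]{HPS} J.~Hanselman, A.~Pieper and S.~Schiavone, \emph{Equations of genus $4$ curves from their theta constants}, arXiv:2402.03160.

\bibitem[Iza]{Iza} E.~Izadi, \emph{The geometric structure of $\mathcal A_4$, the structure of the Prym map, double solids and $\Gamma_{00}$-divisors}, J. Reine Angew. Math. 462 (1995), 93--158.

\bibitem[Kem]{Kem} G.~R.~Kempf, \emph{The equations defining a curve of genus $4$}, Proc. Amer. Math. Soc. 97 (1986), 219--225.

\bibitem[KS]{KS} G.~R.~Kempf and F.-O.~Schreyer, \emph{A Torelli theorem for osculating cones to the theta divisor}, Compositio Math. 67 (1988), 343--353.

\bibitem[Leh]{Leh} D.~Lehavi, \emph{Effective reconstruction of generic genus $4$ curves from their theta hyperplanes}, arXiv:1001.1237.

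\bibitem[Mum66]{Mum} D.~Mumford, \emph{On the equations defining abelian varieties I, II}, Invent. Math. 1 (1966), 287--354, and 3 (1967), 75--135.

\bibitem[Mum91]{TataIII} D.~Mumford, with M.~Nori and P.~Norman, \emph{Tata lectures on theta III}, Birkh\"auser, 1991.

\bibitem[OPP]{OPP} W.~M.~Oxbury, C.~Pauly and E.~Previato, \emph{Subvarieties of $\mathcal{SU}_C(2)$ and $2\theta$-divisors in the Jacobian}, arXiv:alg-geom/9701010.

\bibitem[PSM]{PSM} G.~Pareschi and R.~Salvati Manni, \emph{$2$-torsion points on theta divisors}, Int. Math. Res. Not. (2021).

\end{thebibliography}
\end{document}
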